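\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,cite,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Degenerate Keller--Segel system in the plane]{Convergence to equilibrium for the fully parabolic degenerate Keller--Segel system in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Convergence, up to translations, to the unique compactly supported stationary state is proved for the fully parabolic Keller--Segel system with porous medium diffusion and no signal degradation in the plane. The diffusion exponent $m>1$, the mass and the relaxation time are arbitrary, and no symmetry or moment condition is imposed. In contrast to the parabolic-elliptic case, the Liapunov functional tends to $-\infty$ and its dissipation is not integrable. Its exact logarithmic rate of decay is identified by means of a localized energy estimate. Convergence then follows from a Liouville theorem and a barrier argument.
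\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Let $m>1$ and $\tau>0$. We determine the large time behavior of weak solutions to the fully parabolic degenerate Keller--Segel system
\begin{equation}\label{KS}
\left\{
\begin{aligned}
&\partial_t u=\dv\left(\nabla u^m-u\nabla v\right), & t>0,\ &x\in\R^2,\\
&\tau\partial_t v=\Delta v+u, & t>0,\ &x\in\R^2,\\
&(u,v)(0,x)=(u_0,v_0)(x), & &x\in\R^2,
\end{aligned}
\right.
\end{equation}
in which $u$ is the density of a population of cells and $v$ is the concentration of the attractant that they secrete \cite{KeSe1970}. The nonlinear diffusion accounts for resistance to crowding, $\tau$ is the relaxation time of the signal, and the mass $M=\|u_0\|_1$ is conserved.

In the parabolic-elliptic case $\tau=0$, one has $v=N*u$ with $N(x):=-(2\pi)^{-1}\ln|x|$, and the dynamics is well understood. Solutions are global and bounded for all $M>0$ \cite{CaCa2006}, and the free energy
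\begin{equation*}
\cE[\rho]:=\frac{\|\rho\|_m^m}{m-1}-\frac12\int_{\R^2}\rho\,(N*\rho)\ dx
\end{equation*}
has a unique minimizer $U$ with mass $M$, up to translations \cite{CCV2015}. Carrillo, Hittmeir, Volzone \& Yao \cite{CHVY2019} prove that there is no other stationary state and that every solution with bounded initial density of finite second moment converges to a translate of $U$; see also \cite{KiYa2012} for radial solutions in higher dimensions. Much less is known when $\tau>0$. Global existence and boundedness are obtained in \cite{IsYo2012,IsYo2020} for systems of this type with signal degradation. Regarding convergence to a non-trivial equilibrium in the whole space, the closest result we know of is due to Zinsl \& Matthes \cite{ZiMa2015}. It deals with $m=2$ in $\R^3$ and requires a uniformly convex confining potential, signal degradation and a weak coupling. To our knowledge, whether the convergence theorem of \cite{CHVY2019} extends to~\eqref{KS} has remained open for every $\tau>0$.

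Linear diffusion shows that the answer cannot be read off from the case $\tau=0$. When $m=1$ and $\tau=0$, a mass above $8\pi$ collapses in finite time. When $m=1$ and $\tau$ is large, there are self-similar solutions with mass above $8\pi$ which spread like $\sqrt t$ \cite{BCD2011}, and global spreading solutions of any prescribed mass exist \cite{BGK2015,CEM2014}. A slow signal can thus defeat aggregation. The purpose of this paper is to show that this never happens when $m>1$.

We consider initial data
\begin{equation}\label{data}
u_0\in (L^1_+\cap L^\infty)(\R^2),\quad M:=\|u_0\|_1>0,\quad v_0\in (W^{1,2}\cap W^{1,\infty})(\R^2),
\end{equation}
and work with the following notion of solution.

\begin{definition}\label{def.ws}
A global weak solution to~\eqref{KS} is a pair $(u,v)$ with $u\ge0$ and $(u,v)(0)=(u_0,v_0)$ such that, for all $T>0$,
\begin{align*}
&u\in C\big([0,T],L^1(\R^2)\big)\cap L^\infty\big((0,T)\times\R^2\big),\quad \nabla u^m\in L^2\big((0,T)\times\R^2\big),\\
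&v\in W^{1,2}\big((0,T),L^2(\R^2)\big)\cap L^2\big((0,T),W^{2,2}(\R^2)\big),
\end{align*}
the first equation in~\eqref{KS} holds in the sense of distributions, and the second one holds almost everywhere.
\end{definition}

By a \emph{stationary state} we mean a uniformly continuous function $\rho\in(L^1_+\cap L^\infty)(\R^2)$ satisfying $\nabla\rho^m=\rho\,(\nabla N*\rho)$ in the sense of distributions. We shall use the following facts from \cite{CCV2015} and \cite[Theorem~2.2 and Section~3]{CHVY2019}.
\begin{itemize}
\item[\textbf{(S1)}] There is a radially non-increasing, H\"older continuous and compactly supported stationary state $U$ with mass $M$, which minimizes $\cE$ among non-negative, bounded and compactly supported functions with mass $M$.
\item[\textbf{(S2)}] Any stationary state $\rho$ with mass $M$ and $\rho\ln(1+|x|)\in L^1(\R^2)$ is a translate of $U$.
\end{itemize}
We set $V:=N*U$ and fix $R_0>0$ such that $U$ vanishes outside the ball $B_{R_0}(0)$.

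\begin{theorem}\label{thm.main}
Let $m>1$, $\tau>0$ and assume~\eqref{data}. Then~\eqref{KS} has a global weak solution. For any global weak solution $(u,v)$, the functions $u$ and $\nabla v$ are bounded in $(0,\infty)\times\R^2$, and there is a Lipschitz curve $X:[0,\infty)\to\R^2$ such that
\begin{equation}\label{conv}
\lim_{t\to\infty}\Big[\|u(t,X(t)+\cdot)-U\|_q+\|\nabla v(t,X(t)+\cdot)-\nabla V\|_\infty\Big]=0,\qquad q\in[1,\infty].
\end{equation}
Moreover, $X'(t)\to0$ and $X(t)/\sqrt t\to0$ as $t\to\infty$.
\end{theorem}

The whole population therefore gathers in a single aggregate, however slow the signal and however heavy the tail of $u_0$. If $u$ is invariant under a non-trivial rotation about the origin, for instance if it is even or radial, then~\eqref{conv} forces $X(t)\to0$ and no translation is needed. In general the center of mass is not conserved when $\tau>0$, and we do not prove that $X(t)$ has a limit. Nor does the method give a rate in~\eqref{conv}.

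The difficulty can be seen on the Liapunov functional of~\eqref{KS},
\begin{equation*}
\cL(t):=\frac{\|u(t)\|_m^m}{m-1}-\int_{\R^2}u(t)v(t)\ dx+\frac{\|\nabla v(t)\|_2^2}{2}.
\end{equation*}
Since $\nabla V\notin L^2(\R^2)$, the expected limit has infinite energy, and we shall see that
\begin{equation}\label{rate}
\lim_{t\to\infty}\frac{\cL(t)}{\ln t}=-\frac{M^2}{8\pi}.
\end{equation}
The total dissipation is thus infinite and LaSalle's principle does not apply. Moreover, a dissipation of order one on each interval $(t,2t)$ is exactly what is needed to carry mass to distances of order $\sqrt t$, where the signal is no longer close to $N*u$.

The proof has two parts. The first one is the derivation of~\eqref{rate}. Suppose that $\cL(t)$ behaves like $-a^2\ln t/(8\pi)$. A localized energy estimate shows that the part of the energy which is of order $\ln t$ cannot move on the scale $\sqrt t$, a property reminiscent of the slow motion of Ginzburg--Landau vortices \cite{JeSo1998}. This energy is therefore carried by a mass $\mu\ge a$ located in the region $|x|\ll\sqrt t$. The signal emitted by this mass already dissipates at the rate $\mu^2/(8\pi t)$, and the remaining mass dissipates at a rate at least $c(M-\mu)/t$ in order to stay away. Hence $a^2\ge \mu^2+c(M-\mu)$, which is only possible if $a=\mu=M$. Together with a virial identity, this gives convergence to $U$ along a sequence of times.

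The second part excludes later departures from $U$. The monotonicity of $\cL$ does not suffice here, because a mass $\varepsilon$ arriving from the distance $\sqrt t$ releases an energy of order $\varepsilon\ln t$. We show instead, with a barrier, that no mass can leave the aggregate while it is close to $U$. A departure would then produce in the limit a non-stationary ancient solution with uniformly bounded diameter, and a Liouville theorem rules this out. The reduction of asymptotic stability to such a rigidity statement is a well-known strategy, see for instance \cite{MaMe2000}.

Section~\ref{sec.2} contains existence, boundedness and compactness of solutions. The limit~\eqref{rate} is established in Section~\ref{sec.3} and Theorem~\ref{thm.main} in Section~\ref{sec.4}. Two properties of stationary states are proved in the appendix.

\medskip

Integrals with no specified domain are taken over $\R^2$ or $\R^2\times\R^2$. The letters $c$ and $C$ denote positive constants which, like those implied by $O(\cdot)$, depend only on $m$, $\tau$ and the solution under consideration. We set $G_\sigma(x):=(4\pi\sigma)^{-1}e^{-|x|^2/(4\sigma)}$, so that $\nabla N=\int_0^\infty\nabla G_\sigma\,d\sigma$. For $\alpha>0$, the kernel of $(\alpha-\Delta)^{-1}$ is
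\begin{equation*}
N_\alpha(x):=\int_0^\infty e^{-\alpha\sigma}G_\sigma(x)\ d\sigma=N_1\big(\sqrt\alpha\,x\big).
\end{equation*}
We recall the classical properties of the Bessel kernel $N_1$:
\begin{subequations}
\begin{align}
&0<N_1(x)\le\frac1{2\pi}\ln_+\frac1{|x|}+C,\qquad |x|^2N_1(x)+|x||\nabla N_1(x)|\le Ce^{-|x|/2},\label{Na}\\
&(N_1-N)(x)\text{ has a finite limit and } x\cdot\nabla N_1(x)\to-\frac1{2\pi}\ \text{ as } x\to0.\label{Nb}
\end{align}
\end{subequations}

\section{Boundedness and compactness}\label{sec.2}

\subsection{The porous medium equation with a bounded drift}

Given a vector field $b\in L^\infty((0,T)\times\R^2)$, consider
\begin{equation}\label{pme}
\partial_t\rho+\dv J=0,\qquad J:=-\nabla\rho^m+\rho b,
\end{equation}
weak solutions being non-negative and having the regularity required of $u$ in Definition~\ref{def.ws}. Two known results are needed, for which we refer to \cite[Section~3 and Theorem~4.1]{KiZh2018}, and to \cite{HwZh2021,Bla2024} for H\"older estimates with more general time-dependent drifts.
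\begin{itemize}
\item[\textbf{(P1)}] A weak solution exists for each initial condition in $(L^1_+\cap L^\infty)(\R^2)$.
\item[\textbf{(P2)}] For $t_0\in(0,T)$, any weak solution is H\"older continuous in $[t_0,T)\times\R^2$, with exponent and norm depending only on $m$, $t_0$, $\|\rho\|_{L^\infty}$ and $\|b\|_{L^\infty}$.
\end{itemize}
A cut-off argument gives
\begin{equation}\label{weak}
\frac{d}{dt}\int\zeta\rho\ dx=\int\big(\rho^m\Delta\zeta+\rho b\cdot\nabla\zeta\big)\ dx,\qquad\zeta\in W^{2,\infty}(\R^2),
\end{equation}
so that mass is conserved. Next, let $f(\rho)$ be a non-decreasing Lipschitz function of $\rho^m$ with $f(0)=0$, and let $F$ be the primitive of $f$ vanishing at zero. Since $J$ and $\nabla f(\rho)$ are square integrable, the usual chain rule \cite{AlLu1983} reads
\begin{equation}\label{chain}
\frac{d}{dt}\int\varphi F(\rho)\ dx=\int J\cdot\nabla\big(\varphi f(\rho)\big)\ dx,\qquad\varphi\in W^{1,\infty}(\R^2).
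\end{equation}
We introduce the pressure $p:=m\rho^{m-1}/(m-1)$ and set $\nabla p:=\nabla\rho^m/\rho$, with the convention that $\nabla p$ and $|J|^2/\rho$ vanish where $\rho=0$. Observe that $J\cdot\nabla p\le(\rho|b|^2-\rho|\nabla p|^2)/2$. Taking $f=(p-\varepsilon)_+$ and $\varphi=1$ in~\eqref{chain} and letting $\varepsilon\to0$, we find that the integrals of $\rho|\nabla p|^2$ and $|J|^2/\rho$ over a time interval of length at most one are bounded in terms of $m$, the mass, $\|\rho\|_{L^\infty}$ and $\|b\|_{L^\infty}$. We may then let $\varepsilon\to0$ for a general $\varphi\in W^{1,\infty}(\R^2)$ and obtain
\begin{equation}\label{internal}
\frac{d}{dt}\int\frac{\varphi\rho^m}{m-1}\ dx=\int\left(\varphi J\cdot b-\varphi\frac{|J|^2}{\rho}+pJ\cdot\nabla\varphi\right)dx.
\end{equation}

\begin{lemma}\label{lem.sup}
Let $\rho$ be a weak solution to~\eqref{pme} with $\rho(0)=u_0$ and set $S:=\|\rho\|_{L^\infty}$. Then either $S\le2\|u_0\|_\infty$ or $S^{2m-1}\le CM\|b\|_{L^\infty}^2$, where $C$ depends only on $m$.
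\end{lemma}

\begin{proof}
Assume that $S>2\|u_0\|_\infty$. For $k\ge S/2$, we put $\rho_k:=(\rho-k)_+$ and $a(k):=\sup_t|\{\rho(t)>k\}|\le2M/S$. By~\eqref{chain} and Young's inequality,
\begin{equation*}
\frac{d}{dt}\|\rho_k\|_2^2+\Big(\frac S2\Big)^{m-1}\|\nabla\rho_k\|_2^2\le C\|b\|_{L^\infty}^2S^{3-m}a(k).
\end{equation*}
Sobolev's inequality gives $\|\rho_k\|_2^2\le C\|\nabla\rho_k\|_1^2\le Ca(k)\|\nabla\rho_k\|_2^2$. As $\rho_k(0)=0$, it follows that
\begin{equation*}
(l-k)^2a(l)\le\sup_t\|\rho_k(t)\|_2^2\le C\|b\|_{L^\infty}^2S^{4-2m}a(k)^2,\qquad l>k\ge S/2.
\end{equation*}
By Stampacchia's lemma \cite[Chapter~II, Lemma~B.1]{KiSt1980}, $a(S/2+\kappa)=0$ for $\kappa^2=16C\|b\|_{L^\infty}^2S^{4-2m}a(S/2)$. Hence $S/2\le\kappa$, which is the claim.
\end{proof}

\subsection{Global existence and $L^\infty$-estimates}

The second equation in~\eqref{KS} is equivalent to
\begin{equation}\label{duh}
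v(t)=G_{t/\tau}*v_0+\int_0^{t/\tau}G_\sigma*u(t-\tau\sigma)\ d\sigma,
\end{equation}
and we shall repeatedly use the bound
\begin{equation}\label{heat}
\|\nabla G_\sigma*f\|_\infty\le C\min\big\{\sigma^{-1/2}\|f\|_\infty,\ \sigma^{-3/2}\|f\|_1\big\}.
\end{equation}

\begin{proposition}\label{prop.ex}
There is a global weak solution to~\eqref{KS}. Any global weak solution satisfies
\begin{equation}\label{bounds}
\|u(t)\|_\infty+\|\nabla v(t)\|_\infty\le C,\qquad\|v(t)\|_2\le C\big(1+\sqrt t\big),\qquad t\ge0,
\end{equation}
and $u$, $\nabla v$ and $D^2v$ are bounded and uniformly H\"older continuous in $[2,\infty)\times\R^2$.
\end{proposition}

\begin{proof}
Let $(u,v)$ be a global weak solution, $T>0$, and let $S$ be the supremum of $u$ in $(0,T)\times\R^2$. By~\eqref{duh} and~\eqref{heat}, $\|\nabla v(t)\|_\infty\le\|\nabla v_0\|_\infty+C\sqrt{MS}$ for $t\le T$. Lemma~\ref{lem.sup} then gives $S^{2m-1}\le C(1+S)$, and thus $S\le C$ independently of $T$, because $m>1$. The $L^2$-bound follows from~\eqref{duh} and $\|G_\sigma\|_2=C\sigma^{-1/2}$. The H\"older estimates follow from~\textbf{(P2)} and from interior Schauder estimates for the bounded solution $\partial_iv$ to $(\tau\partial_t-\Delta)\partial_iv=\partial_iu$.

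To construct a solution, we fix $\varepsilon\in(0,1)$, set $u_\varepsilon(t):=u_0$ for $t\le0$, and replace $u(t-\tau\sigma)$ by $u_\varepsilon(t-\tau\sigma-\varepsilon)$ in~\eqref{duh}. The resulting system is solved by applying~\textbf{(P1)} on successive intervals of length $\varepsilon$, and its solution satisfies~\eqref{bounds} uniformly in $\varepsilon$ by the above argument. By~\textbf{(P2)}, a subsequence of $(u_\varepsilon)$ converges locally uniformly in $(0,\infty)\times\R^2$, and $(\nabla v_\varepsilon)$ converges pointwise by dominated convergence. In addition, \eqref{chain} with $f(\rho)=\rho^m$ gives
\begin{equation*}
\|u_\varepsilon(t)\|_{m+1}^{m+1}+\int_0^t\|\nabla u_\varepsilon^m\|_2^2\ ds\le\|u_0\|_{m+1}^{m+1}+Ct.
\end{equation*}
By~\eqref{weak}, the family $(u_\varepsilon(t))$ is tight, locally uniformly in $t\ge 0$, and the limit $u$ is weakly continuous at $t=0$. The last inequality improves this to strong continuity in $L^{m+1}(\R^2)$. Hence $u\in C([0,\infty),L^1(\R^2))$ and the limit is a global weak solution.
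\end{proof}

From now on, $(u,v)$ is a fixed global weak solution and $j:=-\nabla u^m+u\nabla v$.

\subsection{Entire solutions}

We call \emph{entire solution} a bounded and uniformly H\"older continuous function $\rho\in L^\infty(\R,L^1_+(\R^2))$ with $\sup_t\int_t^{t+1}\|\nabla\rho^m\|_2^2\,ds<\infty$, which solves~\eqref{pme} in $\R\times\R^2$ with the drift
\begin{equation*}
b[\rho](t):=\int_0^\infty\nabla G_\sigma*\rho(t-\tau\sigma)\ d\sigma.
\end{equation*}
If its flux $J$ vanishes for $t<0$, then $\rho(t)=\rho(0)$ and $b[\rho](t)=\nabla N*\rho(0)$ for $t\le0$, so that $\rho(0)$ is a stationary state.

\begin{lemma}\label{lem.comp}
Let $t_n\to\infty$ and $x_n\in\R^2$. Along a subsequence, the translates by $(t_n,x_n)$ of $u$, $\nabla v$ and $D^2v$ converge locally uniformly in $\R\times\R^2$ to $\rho$, $b[\rho]$ and $Db[\rho]$, where $\rho$ is an entire solution, and the fluxes converge in the sense of distributions. Likewise, any sequence of translates of an entire solution has a subsequence converging locally uniformly to an entire solution, with convergence of the fluxes in the sense of distributions.
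\end{lemma}

\begin{proof}
Compactness is provided by Proposition~\ref{prop.ex} and the Arzel\`a--Ascoli theorem, and the bound on $\nabla u^m$ by~\eqref{chain} with $f(\rho)=\rho^m$. Since $\|G_{t/\tau}*\nabla v_0\|_\infty\le Ct^{-1/2}$, the limit of the drift is identified from~\eqref{duh} and~\eqref{heat} by dominated convergence. The second assertion is proved in the same way.
\end{proof}

\section{Logarithmic decay of the Liapunov functional}\label{sec.3}

\subsection{A lower bound for the Liapunov functional}

It follows from~\eqref{internal} with $\varphi=1$ and from the equation for $v$ that
\begin{equation}\label{energy}
\frac{d\cL}{dt}=-D,\qquad D:=D_0+\tau\|\partial_tv\|_2^2,\qquad D_0:=\int\frac{|j|^2}{u}\ dx.
\end{equation}
Note that $\|j\|_1^2+\|j\|_2^2\le CD_0$. At time $t$, the signal has travelled a distance of order $\sqrt t$, and we compare it with the potential of $u(t)$ screened at that distance. For $t\ge2$ and $\varphi\in L^\infty(\R^2)$, we set
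\begin{equation*}
w(t):=N_{1/t}*u(t),\quad h:=w-v,\quad Z:=\|\nabla h\|_2^2,\quad\nu_t[\varphi]:=\int\varphi\,u(t)w(t)\ dx.
\end{equation*}
By~\eqref{Na} and~\eqref{bounds}, we have $\|w(t)\|_2\le C\sqrt t$ and
\begin{equation}\label{pot}
0\le N_{1/t}*f\le\frac{\|f\|_1}{4\pi}\ln t+C\qquad\text{whenever }0\le f\le u(t).
\end{equation}
Furthermore, for a.e.\ $t\ge2$,
\begin{equation}\label{heq}
h=N_{1/t}*\Big(\tau\partial_tv-\frac vt\Big),\qquad\Big\|\tau\partial_tv-\frac vt\Big\|_2^2\le C\Big(D+\frac1t\Big).
\end{equation}

\begin{lemma}\label{lem.low}
For $t\ge2$,
\begin{align}
&\cL(t)=-\frac{\nu_t[1]}2+\frac{Z(t)}2+O(1)\ge-\frac{M^2}{8\pi}\ln t-C,\label{split}\\
&\|\nabla v(t)\|_2^2+\int_0^tD(s)\ ds+\int_2^tZ(s)\ \frac{ds}s\le C\ln t.\label{logb}
\end{align}
\end{lemma}

\begin{proof}
Since $u=w/t-\Delta w$ and $\|v\|_2+\|w\|_2\le C\sqrt t$,
\begin{equation*}
\int uv\ dx=\int\nabla w\cdot\nabla v\ dx+O(1),\qquad\nu_t[1]=\|\nabla w\|_2^2+O(1).
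\end{equation*}
This gives the identity in~\eqref{split}, and the lower bound follows from~\eqref{pot}. As $\cL$ is non-increasing, we deduce that $Z$, $\|\nabla w\|_2^2$ and $\int_0^tD\,ds$ are at most $C\ln t$. Finally, \eqref{heq} and Plancherel's identity imply that $Z(t)\le C(1+tD(t))$ for a.e.\ $t\ge2$, which yields the last bound.
\end{proof}

\subsection{A localized energy estimate}

The measure $\nu_t$ has a mass of order at most $\ln t$. The next lemma, which is the main step, shows that on average only a part of order $\sqrt{\ln t}$ of it can be displaced on the scale $\sqrt t$ between the times $t$ and $2t$.

\begin{lemma}\label{lem.loc}
Let $t\ge2$ and $\varphi\in W^{2,\infty}(\R^2)$ satisfy $|\varphi|+\sqrt t\,|\nabla\varphi|+t|\Delta\varphi|\le1$. Setting $I(t):=\cL(t)-\cL(2t)$, we have
\begin{equation}\label{loc}
\big|\nu_s[\varphi]-\nu_t[\varphi]\big|\le C\Big(Z(t)+Z(s)+I(t)+\sqrt{(1+I(t))\ln t}\Big),\qquad s\in[t,2t].
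\end{equation}
\end{lemma}

\begin{proof}
We fix $\alpha:=1/t$ and $A:=\alpha-\Delta$. All functions are evaluated at a time $s\in[t,2t]$. Then
\begin{equation}\label{qeq}
Av=u-q,\qquad q:=\tau\partial_sv-\alpha v,\qquad\|q\|_2\le C\big(\sqrt D+\sqrt\alpha\big).
\end{equation}
We localize $v$ with the operator
\begin{equation}\label{Tdef}
\cT f:=A^{-1}(\varphi Af)=\varphi f+A^{-1}\big[2\dv(f\nabla\varphi)-f\Delta\varphi\big].
\end{equation}
The norms of $A^{-1}$ and $A^{-1}\dv$ in $L^2(\R^2)$ are at most $\alpha^{-1}$ and $\alpha^{-1/2}$, so that $\|\cT f\|_2\le C\|f\|_2$. We have
\begin{equation}\label{l0}
\frac{d}{ds}\int u\,\cT v\ dx=\int j\cdot\nabla\cT v\ dx+\int u\,\cT\partial_sv\ dx,
\end{equation}
and we study the two terms in turn, with the notation $\epsilon:=D+\sqrt{\alpha D\ln t}$.

\medskip
\noindent\textbf{Step~1.} By~\eqref{qeq},
\begin{equation*}
(\varphi\nabla v-\nabla\cT v)(x)=\int\big(\varphi(x)-\varphi(y)\big)\nabla N_\alpha(x-y)\,(u-q)(y)\ dy.
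\end{equation*}
According to~\eqref{Na}, the kernel is bounded by $C\sqrt\alpha\,e^{-\sqrt\alpha|x-y|/2}$, whose $L^2$-norm in $y$ does not depend on $\alpha$. Therefore
\begin{equation*}
\|\varphi\nabla v-\nabla\cT v\|_\infty\le C\big(M\sqrt\alpha+\|q\|_2\big)\le C\big(\sqrt D+\sqrt\alpha\big).
\end{equation*}
Recalling that $\|j\|_1\le C\sqrt D$ and that the pressure is bounded, we infer from~\eqref{internal} that
\begin{equation}\label{l1}
\int j\cdot\nabla\cT v\ dx=\int\varphi j\cdot\nabla v\ dx+O(\epsilon)=\frac{d}{ds}\int\frac{\varphi u^m}{m-1}\ dx+O(\epsilon).
\end{equation}

\medskip
\noindent\textbf{Step~2.} Writing $u=q+Av$ and using the second expression in~\eqref{Tdef}, we find
\begin{align*}
\int u\,\cT\partial_sv\ dx&=\int q\,\cT\partial_sv\ dx+\int\partial_sv\,\big(\varphi Av-2\nabla\varphi\cdot\nabla v-v\Delta\varphi\big)\ dx\\
&=\frac12\frac{d}{ds}\int\varphi|\nabla v|^2\ dx+\int q\,\cT\partial_sv\ dx\\
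&\qquad+\int\partial_sv\,\big(\alpha\varphi v-\nabla\varphi\cdot\nabla v-v\Delta\varphi\big)\ dx.
\end{align*}
The last two integrals are $O(\epsilon)$ by~\eqref{bounds}, \eqref{logb} and~\eqref{qeq}. In view of~\eqref{l0} and~\eqref{l1}, the function
\begin{equation*}
E:=\int u\,\cT v\ dx-\frac12\int\varphi|\nabla v|^2\ dx-\int\frac{\varphi u^m}{m-1}\ dx
\end{equation*}
satisfies $|E'|\le C\epsilon$. Since $\int_t^{2t}D\,ds=I(t)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{l2}
|E(s)-E(t)|\le C\Big(I(t)+\sqrt{I(t)\ln t}\Big).
\end{equation}

\medskip
\noindent\textbf{Step~3.} It remains to compare $E(s)$ with $\nu_s[\varphi]$. Since $u=Aw+(1/s-\alpha)w$ and $\|v\|_2+\|w\|_2\le C\sqrt t$, we deduce from~\eqref{logb} that
\begin{equation*}
\int u\,\cT v\ dx=\int\nabla(\varphi w)\cdot\nabla v\ dx+O(1)=\int\varphi\nabla w\cdot\nabla v\ dx+O\big(\sqrt{\ln t}\big),
\end{equation*}
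while
\begin{equation*}
\nu_s[\varphi]=\int\varphi|\nabla w|^2\ dx+\int\Big(\frac\varphi s-\frac{\Delta\varphi}2\Big)w^2\ dx=\int\varphi|\nabla w|^2\ dx+O(1).
\end{equation*}
Hence $2E(s)=\nu_s[\varphi]-\int\varphi|\nabla h|^2\,dx+O(\sqrt{\ln t})$, and~\eqref{loc} follows from~\eqref{l2}.
\end{proof}

\subsection{Two lower bounds for the dissipation}

For $t\ge2$ and $L\ge1$, we define
\begin{equation*}
\psi_t(x):=\frac{|x|^2}{t+|x|^2},\qquad g_t(x):=e^{-\tau|x|^2/(4t)},
\end{equation*}
and measure the mass far from and close to the origin by
\begin{equation*}
S_L(t):=\int\psi_{Lt}\,u(t)\ dx,\qquad\mu(t):=\int g_t\,u(t)\ dx.
\end{equation*}
These quantities are related by
\begin{equation}\label{gpsi}
0\le1-g_t\le1-g_t^2\le C\psi_t,\qquad0\le M-\mu\le CS_1.
\end{equation}
Logarithmic time averages are denoted by
\begin{equation*}
\langle f\rangle_T:=\frac1{\ln T}\int_2^Tf(t)\ \frac{dt}t,\qquad T\ge4.
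\end{equation*}

\begin{lemma}\label{lem.diss}
Let $L\ge1$. As $T\to\infty$,
\begin{align}
\frac1{\ln T}\int_2^TD_0\ dt&\ge\frac L4\langle S_L\rangle_T-o(1),\label{hardy}\\
\frac\tau{\ln T}\int_2^T\|\partial_tv\|_2^2\ dt&\ge\frac{\langle\mu\rangle_T^2}{8\pi}-o(1).\label{signal}
\end{align}
\end{lemma}

\begin{proof}
For $t\in[2,T]$, the function
\begin{equation*}
\Lambda(t,x):=\ln\Big(1+\frac{|x|^2}{Lt}\Big)-\ln\Big(1+\frac{|x|^2}{LT}\Big)
\end{equation*}
satisfies $0\le\Lambda\le\min\{\ln T,\ln(1+|x|^2)\}$, $\partial_t\Lambda=-\psi_{Lt}/t$ and $|\nabla\Lambda|^2\le4\psi_{Lt}/(Lt)$. Consequently,
\begin{equation*}
\frac{d}{dt}\int\Lambda u\ dx\le-\frac{S_L}t+2\sqrt{\frac{S_LD_0}{Lt}}\le-\frac{S_L}{2t}+\frac{2D_0}L.
\end{equation*}
By dominated convergence, $\int\Lambda(2)u(2)\,dx=o(\ln T)$, and~\eqref{hardy} follows after integration.

Next, $K:=g_t/(4\pi t)$ solves $\tau\partial_tK=\Delta K$ and satisfies $\tau\|K\|_2^2=1/(8\pi t)$. Thus
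\begin{equation*}
\tau\frac{d}{dt}\int vK\ dx=\int(\tau\partial_tv+\Delta v)K\ dx=2\tau\int K\partial_tv\ dx-\frac{\mu}{4\pi t},
\end{equation*}
and $\int vK\,dx$ is bounded by~\eqref{bounds}. For any constant $\theta\in[0,M]$, expanding $\|\partial_tv-\theta K\|_2^2\ge0$ gives
\begin{equation*}
\tau\|\partial_tv\|_2^2\ge\frac{2\theta\mu-\theta^2}{8\pi t}+\theta\tau\frac{d}{dt}\int vK\ dx.
\end{equation*}
We integrate over $(2,T)$ and choose $\theta=\langle\mu\rangle_T$ to obtain~\eqref{signal}.
\end{proof}

\subsection{The exact rate}

\begin{proposition}\label{prop.rate}
The limit~\eqref{rate} holds true. Moreover, as $t\to\infty$,
\begin{equation}\label{rate2}
\nu_t[1]=\Big(\frac{M^2}{4\pi}+o(1)\Big)\ln t,\qquad Z(t)+I(t)=o(\ln t).
\end{equation}
\end{proposition}

\begin{proof}
We set $\lambda(t):=-8\pi\cL(t)/\ln t$ and $r(t):=(1+\nu_t[\psi_t])/\ln t$.

\medskip
\noindent\textbf{Step~1.} We first claim that
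\begin{equation}\label{r0}
\lim_{T\to\infty}\langle r\rangle_T=0.
\end{equation}
Let $n\ge1$ and $\varphi_t:=\sum_{i=0}^{n-1}\psi_{2^it}$, so that $\chi_t:=\varphi_t-\varphi_{2t}=\psi_t-\psi_{2^nt}$ takes its values in $[0,1]$. Lemma~\ref{lem.loc} applies to $\varphi_{2t}/(Cn)$ with $s=2t$ and gives
\begin{equation*}
\nu_t[\chi_t]\le\nu_t[\varphi_t]-\nu_{2t}[\varphi_{2t}]+Cn\Big(Z(t)+Z(2t)+I(t)+\sqrt{(1+I(t))\ln t}\Big).
\end{equation*}
We integrate over $(2,T)$ with respect to $dt/t$. The first two terms contribute at most $\int_2^4\nu_t[\varphi_t]\,dt/t\le Cn$. By Fubini's theorem and~\eqref{logb},
\begin{equation*}
\int_2^TI(t)\ \frac{dt}t\le\ln2\int_2^{2T}D\ dt\le C\ln T.
\end{equation*}
Using~\eqref{logb} once more, along with the Cauchy--Schwarz inequality, we arrive at
\begin{equation*}
\int_2^T\nu_t[\chi_t]\ \frac{dt}t\le Cn(\ln T)^{3/2}.
\end{equation*}
We use this bound where $\ln t\ge(\ln T)^{3/4}$ and the bound $\nu_t[\chi_t]\le C\ln t$ elsewhere, and find that the average $\langle\cdot\rangle_T$ of $\nu_t[\chi_t]/\ln t$ is at most $Cn(\ln T)^{-1/4}$. In addition, $\nu_t[\psi_{2^nt}]\le CS_{2^n}(t)\ln t$ by~\eqref{pot}. It then follows from~\eqref{logb} and~\eqref{hardy} that
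\begin{equation*}
\limsup_{T\to\infty}\langle r\rangle_T\le C\limsup_{T\to\infty}\langle S_{2^n}\rangle_T\le C2^{-n}.
\end{equation*}
Letting $n\to\infty$ proves~\eqref{r0}.

\medskip
\noindent\textbf{Step~2.} By symmetry of the kernel,
\begin{align*}
\nu_t[g_t^2]&=\int g_tu\,\big(N_{1/t}*(g_tu)\big)\ dx\\
&\qquad+\frac12\iint\big(g_t(x)-g_t(y)\big)^2N_{1/t}(x-y)u(x)u(y)\ dxdy.
\end{align*}
The first term is at most $\mu^2\ln t/(4\pi)+C$ by~\eqref{pot}. The second one is bounded, owing to~\eqref{Na} and $|\nabla g_t|\le C/\sqrt t$. Since $\nu_t[1]\le\nu_t[g_t^2]+C\nu_t[\psi_t]$ by~\eqref{gpsi}, we deduce from~\eqref{split} that
\begin{equation}\label{upper}
\lambda(t)\le\mu(t)^2+Cr(t),\qquad t\ge2.
\end{equation}

\medskip
\noindent\textbf{Step~3.} By~\eqref{energy} and~\eqref{split}, there is $a\in[0,M]$ such that
\begin{equation*}
a^2=\liminf_{t\to\infty}\lambda(t)\le\limsup_{t\to\infty}\lambda(t)\le M^2.
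\end{equation*}
On the one hand, $\mu\ge\sqrt{\lambda_+}-\sqrt{Cr}$ by~\eqref{upper}, and $\langle\sqrt r\rangle_T^2\le\langle r\rangle_T$, so that~\eqref{r0} yields
\begin{equation}\label{mua}
\liminf_{T\to\infty}\langle\mu\rangle_T\ge a.
\end{equation}
On the other hand, \eqref{energy}, \eqref{gpsi} and Lemma~\ref{lem.diss} with $L=1$ imply that
\begin{equation*}
\lambda(T)\ge\langle\mu\rangle_T^2+c\big(M-\langle\mu\rangle_T\big)-o(1).
\end{equation*}
Pick $T_n\to\infty$ such that $\lambda(T_n)\to a^2$ and $\langle\mu\rangle_{T_n}$ has a limit $\bar\mu$. Then $\bar\mu\in[a,M]$ by~\eqref{mua}, and $a^2\ge\bar\mu^2+c(M-\bar\mu)$. Hence $a=\bar\mu=M$, which proves~\eqref{rate} and implies that $I(t)=o(\ln t)$. The other two assertions in~\eqref{rate2} follow from~\eqref{split}, since $Z\ge0$ and $\nu_t[1]\le M^2\ln t/(4\pi)+C$.
\end{proof}

\section{Convergence}\label{sec.4}

For $t\ge2$ and $Y\in\R^2$, we define
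\begin{align*}
d(t,Y)&:=\|u(t,Y+\cdot)-U\|_1+\|u(t,Y+\cdot)-U\|_\infty\\
&\qquad+\|\nabla v(t,Y+\cdot)-\nabla V\|_{C^1(\overline{B}_{R_0+3}(0))}
\end{align*}
and $\delta(t):=\inf_Yd(t,Y)$. The function $\delta$ is continuous by Proposition~\ref{prop.ex}, and our goal is to show that it tends to zero. Since $u(t)$ and $U$ have the same mass and $u$ is uniformly H\"older continuous, locally uniform convergence of translates of $u$ to $U$ implies their convergence in $L^1(\R^2)$ and $L^\infty(\R^2)$.

\subsection{Convergence along a sequence of times}

\begin{lemma}\label{lem.seq}
There is a sequence $t_n\to\infty$ such that $\delta(t_n+\cdot)\to0$ locally uniformly in~$\R$.
\end{lemma}

\begin{proof}
By~\eqref{logb}, the integral over $(n,2n)$ of $t\mapsto D(t)+n^{-1/2}\int_{t-\sqrt n}^{t+\sqrt n}D\,ds$ is at most $C\ln n$. For $n\ge2$, we may thus choose $t_n\in(n,2n)$ at which~\eqref{heq} holds and
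\begin{equation}\label{good}
D(t_n)\le C\frac{\ln n}n,\qquad\int_{t_n-\sqrt n}^{t_n+\sqrt n}D\ ds\le C\frac{\ln n}{\sqrt n}.
\end{equation}
By the second bound, any limit provided by Lemma~\ref{lem.comp} along $(t_n)$ has zero flux, whatever the points $x_n$. It is therefore a stationary state and does not depend on time. We put $u_n:=u(t_n)$ and look for a limit with mass $M$.

\medskip
\noindent\textbf{Step~1.} Let $\ell_n:=t_n^{1/8}$ and let $P_n$ be the integral of $u_n(x)u_n(y)$ over $\{|x-y|>\ell_n\}$. On this set, $N_{1/t_n}(x-y)\le3\ln t_n/(16\pi)+C$ by~\eqref{Na}. Estimating the kernel as in~\eqref{pot} on the complement, we obtain
\begin{equation*}
\nu_{t_n}[1]\le\Big(\frac{M^2}{4\pi}-\frac{P_n}{16\pi}\Big)\ln t_n+C.
\end{equation*}
Hence $P_n\to0$ by~\eqref{rate2}, and there are points $y_n$ such that
\begin{equation}\label{coarse}
\lim_{n\to\infty}\int_{|x-y_n|>\ell_n}u_n\ dx=0.
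\end{equation}

\medskip
\noindent\textbf{Step~2.} At time $t_n$, we have $\nabla u^m-u\nabla w=-j-u\nabla h$. By~\eqref{heq}, \eqref{good} and Young's inequality for convolutions,
\begin{equation*}
\|\nabla h\|_4\le C\|\nabla N_{1/t_n}\|_{4/3}\sqrt{\frac{\ln n}n}\le Cn^{-1/4}\sqrt{\ln n},
\end{equation*}
so that $\|j+u\nabla h\|_1\le Cn^{-1/4}\sqrt{\ln n}=o(1/\ell_n)$. Let $\xi_n(x)$ be the projection of $x-y_n$ onto $\overline B_{\ell_n}(0)$. This vector field is $1$-Lipschitz and bounded by $\ell_n$. Multiplying by $\xi_n$ and symmetrizing, we get
\begin{equation*}
\int u_n^m\dv\xi_n\ dx=-\frac12\iint\big(\xi_n(x)-\xi_n(y)\big)\cdot\nabla N_{1/t_n}(x-y)\,u_n(x)u_n(y)\ dxdy+o(1).
\end{equation*}
The kernel on the right-hand side is bounded by~\eqref{Na}. By~\eqref{Nb}, it converges to $-1/(2\pi)$ uniformly for $x,y\in B_{\ell_n}(y_n)$, and $\dv\xi_n=2$ in that ball. Owing to~\eqref{bounds} and~\eqref{coarse}, we conclude that
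\begin{equation}\label{virn}
\lim_{n\to\infty}\|u_n\|_m^m=\frac{M^2}{8\pi}.
\end{equation}

\medskip
\noindent\textbf{Step~3.} We now use a concentration-compactness argument \cite{Lio1984}. Let $\eta>0$ be such that $8\pi\eta^{m-1}<M/2$. By uniform H\"older continuity, a unit ball centered in $\{u_n>\eta\}$ carries a mass bounded from below in terms of $\eta$. This set is therefore covered by a bounded number of balls of radius two. Extracting a subsequence and grouping the centers which stay at bounded distance from one another, we find $k\ge0$, $R>0$ and points $x_n^1,\dots,x_n^k$ such that
\begin{equation*}
\{u_n>\eta\}\subset\bigcup_{i=1}^kB_R(x_n^i),\qquad\lim_{n\to\infty}|x_n^i-x_n^l|=\infty\ \text{ for }i\ne l.
\end{equation*}
We may also assume that $u_n(x_n^i+\cdot)$ converges locally uniformly to a stationary state with mass $M_i$, and then $\sum_iM_i\le M$. By~\eqref{virn} and Lemma~\ref{lem.A},
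\begin{equation*}
\frac{M^2}{8\pi}\le\sum_{i=1}^k\frac{M_i^2}{8\pi}+\eta^{m-1}M.
\end{equation*}
Hence $k\ge1$ and $\max_iM_i\ge M-8\pi\eta^{m-1}>M/2$. Let $(x_n)$ be the sequence of centers which realizes this maximum and $\rho$ the associated limit.

Repeating the argument with any $\eta'\in(0,\eta)$ gives, along a further subsequence, a limit with mass at least $M-8\pi(\eta')^{m-1}$. Both masses exceed $M/2$, so the new centers stay at bounded distance from $x_n$ and the new limit is a translate of $\rho$. Letting $\eta'\to0$ shows that $\|\rho\|_1=M$. By Lemma~\ref{lem.A} and~\textbf{(S2)}, $\rho$ is a translate of $U$, and the conclusion follows from Lemma~\ref{lem.comp}.
\end{proof}

\subsection{A Liouville theorem}

\begin{proposition}\label{prop.liou}
Let $\rho$ be an entire solution and $R>0$. Assume that, for all $t\le0$, $\rho(t)$ has mass $M$ and its support has diameter at most $R$. Then there is $x_*\in\R^2$ such that $\rho(t)=U(\cdot-x_*)$ and $b[\rho](t)=\nabla V(\cdot-x_*)$ for $t\le0$.
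\end{proposition}

\begin{proof}
Let $J$ be the flux of $\rho$ and set, for $t\le0$,
\begin{equation*}
Q(t):=\int\frac{|J(t)|^2}{\rho(t)}\ dx,\qquad\mathcal{H}(t):=\cE[\rho(t)]-\cE[U].
\end{equation*}
The function $\mathcal H$ is bounded, and it is non-negative by~\textbf{(S1)}. The integrals of $Q$ over intervals of unit length are uniformly bounded. In view of~\textbf{(S2)}, it suffices to prove that $Q=0$.

\medskip
\noindent\textbf{Step~1.} Since $b[\rho]$ need not be square integrable, we introduce an artificial degradation. For $\alpha\in(0,1)$, let
\begin{equation*}
v_\alpha(t):=\int_0^\infty e^{-\alpha\sigma}G_\sigma*\rho(t-\tau\sigma)\ d\sigma,\qquad h_\alpha:=N_\alpha*\rho-v_\alpha.
\end{equation*}
Both functions belong to $L^\infty(\R,W^{1,2}(\R^2))$, and
\begin{equation*}
\tau\partial_tv_\alpha=\Delta v_\alpha-\alpha v_\alpha+\rho=(\alpha-\Delta)h_\alpha.
\end{equation*}
Setting $\beta:=2\alpha/\tau$ and $Z_\alpha:=(\|\nabla h_\alpha\|_2^2+\alpha\|h_\alpha\|_2^2)/2$, we infer from Plancherel's identity and~\eqref{heat} that
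\begin{equation}\label{li1}
\tau\|\partial_tv_\alpha\|_2^2\ge\beta Z_\alpha,\qquad\|b[\rho]-\nabla v_\alpha\|_\infty\le C\int_0^\infty\frac{1-e^{-\alpha\sigma}}{\sigma^{3/2}}\ d\sigma\le C\sqrt\beta.
\end{equation}
Consider
\begin{align*}
\cL_\alpha&:=\frac{\|\rho\|_m^m}{m-1}-\int\rho v_\alpha\ dx+\frac{\|\nabla v_\alpha\|_2^2+\alpha\|v_\alpha\|_2^2}2\\
&=\frac{\|\rho\|_m^m}{m-1}-\frac12\int\rho\,(N_\alpha*\rho)\ dx+Z_\alpha.
\end{align*}
By~\eqref{internal} and~\eqref{li1},
\begin{equation*}
\frac{d\cL_\alpha}{dt}=-Q+\int J\cdot\big(b[\rho]-\nabla v_\alpha\big)\ dx-\tau\|\partial_tv_\alpha\|_2^2\le-Q+C\sqrt{\beta Q}-\beta Z_\alpha.
\end{equation*}
According to~\eqref{Nb}, the oscillation of $N_\alpha-N$ on $\overline B_R(0)$ tends to zero as $\alpha\to0$. There are thus constants $c_\alpha\in\R$ and $\eta_\alpha\to0$ such that $F_\alpha:=\cL_\alpha-c_\alpha$ satisfies $|F_\alpha-\mathcal H-Z_\alpha|\le\eta_\alpha$ for $t\le0$. In particular, $F_\alpha$ is bounded on $(-\infty,0]$, $F_\alpha(0)\ge-\eta_\alpha$, and
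\begin{equation*}
F_\alpha'+\beta F_\alpha+Q\le\beta(\mathcal H+\eta_\alpha)+C\sqrt{\beta Q}.
\end{equation*}
We multiply by $e^{\beta t}$ and integrate to obtain
\begin{equation}\label{li2}
\int_{-\infty}^0e^{\beta t}Q\ dt\le2\eta_\alpha+\beta\int_{-\infty}^0e^{\beta t}\mathcal H\ dt+C\int_{-\infty}^0e^{\beta t}\sqrt{\beta Q}\ dt.
\end{equation}

\medskip
\noindent\textbf{Step~2.} Young's inequality in~\eqref{li2} shows that the left-hand side is bounded as $\alpha\to0$. Hence $Q\in L^1(-\infty,0)$. Now let $s_n\to-\infty$ and let $x_n$ belong to the support of $\rho(s_n)$. Any limit of the translates of $\rho$ by $(s_n,x_n)$ has zero flux. It is thus a compactly supported stationary state with mass $M$, that is, a translate of $U$. As $\rho(s_n,x_n+\cdot)$ is supported in $\overline B_R(0)$ and converges uniformly along a subsequence, it follows that $\mathcal H(t)\to0$ as $t\to-\infty$.

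We return to~\eqref{li2} and let $\alpha\to0$. The first two terms on the right-hand side now tend to zero. So does the third one, since $Q$ is integrable and, for every $T>0$,
\begin{equation*}
\int_{-\infty}^0e^{\beta t}\sqrt{\beta Q}\ dt\le\sqrt\beta\int_{-T}^0\sqrt Q\ dt+\Big(\int_{-\infty}^{-T}Q\ dt\Big)^{1/2}.
\end{equation*}
Therefore $Q=0$ a.e.\ in $(-\infty,0)$.
\end{proof}

\subsection{Confinement near the stationary state}

We begin with the observation that the aggregate moves slowly as long as $\delta$ is small.

\begin{lemma}\label{lem.center}
There is a non-decreasing function $\omega:(0,\infty)\to[0,\infty]$ with $\omega(0+)=0$ and the following property. If $t,t'\ge2$, $|t-t'|\le2$ and $\delta<\eta$ between $t$ and $t'$, then $d(t,Y)<\eta$ and $d(t',Y')<\eta$ imply that $|Y-Y'|\le\omega(\eta)$.
\end{lemma}

\begin{proof}
Take $\zeta:=G_1(\cdot-Y)$ in~\eqref{weak}. The right-hand side vanishes when $(\rho,b)$ is a translate of $(U,\nabla V)$. For $(\rho,b)=(u,\nabla v)$, its modulus is therefore at most $C\eta$ between $t$ and $t'$, by~\eqref{bounds} and the definition of $\delta$. After integration,
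\begin{equation*}
(G_1*U)(0)-(G_1*U)(Y-Y')\le C\eta,
\end{equation*}
and the claim follows because $G_1*U$ is radial and strictly decreasing.
\end{proof}

Around the aggregate, the density is small and the drift points inwards. Owing to the degeneracy of the diffusion, this allows us to use a compactly supported supersolution, in the spirit of the comparison arguments for~\eqref{pme} in \cite{BeHi1986}. As $u$ need not have compact support, the comparison is made in $L^1$.

\begin{lemma}\label{lem.conf}
There is $\delta_*>0$ with the following property. If $T_1\ge2$, $T_2\ge T_1+1$ and $\delta<\delta_*$ in $[T_1,T_2]$, then there is a $1$-Lipschitz curve $X:[T_1,T_2]\to\R^2$ such that
\begin{equation}\label{conf}
\int_{|x-X(t)|>R_0+2}u(t,x)\ dx\le\delta(T_1),\qquad t\in[T_1,T_2].
\end{equation}
\end{lemma}

\begin{proof}
We set $c_0:=M/(4\pi(R_0+2))$ and $k:=\max\{3,1/(m-1)\}$, and we fix $\kappa>0$ such that $\kappa^{m-1}(km)^2\le c_0(k-1)$.

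\medskip
\noindent\textbf{Step~1.} Divide $[T_1,T_2]$ into intervals with lengths in $[1,2]$. At each endpoint $t$, choose $X(t)$ with $d(t,X(t))<\delta_*$, and interpolate linearly. By Lemma~\ref{lem.center}, $|X'|\le\omega(\delta_*)$, and $|Y-X(t)|\le\omega(\delta_*)$ whenever $t\in[T_1,T_2]$ and $d(t,Y)<\delta_*$. Write $y:=x-X(t)$, and recall that $\nabla V(x)=-Mx/(2\pi|x|^2)$ and $\Delta V(x)=0$ for $|x|>R_0$. We may then choose $\delta_*$, independently of $T_1$ and $T_2$, so small that $\omega(\delta_*)\le1/2$ and
\begin{equation}\label{inward}
u\le\frac\kappa2,\qquad(\nabla v-X')\cdot\frac y{|y|}\le-c_0,\qquad|\Delta v|\le c_0\qquad\text{for }R_0+1\le|y|\le R_0+2.
\end{equation}
Moreover, if $d(T_1,Y)<\delta_*$, then $U(\cdot-Y)$ vanishes outside $B_{R_0+1}(X(T_1))$. Taking the infimum over such $Y$ gives
\begin{equation}\label{init}
\int_{|y|>R_0+1}u(T_1,x)\ dx\le\delta(T_1).
\end{equation}

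\medskip
\noindent\textbf{Step~2.} In the exterior region $\Omega:=\{T_1<t<T_2,\ |y|>R_0+1\}$, we define
\begin{equation*}
\bar u:=\kappa\varsigma^k,\qquad\varsigma:=(R_0+2-|y|)_+\in[0,1],
\end{equation*}
and set $\cR[f]:=\partial_tf-\Delta f^m+\dv(f\nabla v)$. Since $km-2\ge k-1$,
\begin{equation*}
\Delta\bar u^m\le\kappa^m(km)^2\varsigma^{km-2}\le\kappa^m(km)^2\varsigma^{k-1}.
\end{equation*}
It follows from~\eqref{inward} and the choice of $\kappa$ that
\begin{align*}
\cR[\bar u]&=(\nabla v-X')\cdot\nabla\bar u+\bar u\Delta v-\Delta\bar u^m\\
&\ge\kappa\varsigma^{k-1}\big[c_0(k-1)-\kappa^{m-1}(km)^2\big]\ge0\quad\text{a.e.\ in }\Omega.
\end{align*}
For $\varepsilon\in(0,1)$ and $\bar u_\varepsilon:=\bar u+\varepsilon$, the boundedness of $\Delta v$ then gives
\begin{equation*}
\cR[\bar u_\varepsilon]\ge-C\varepsilon-f_\varepsilon,\qquad f_\varepsilon:=\big|\Delta(\bar u_\varepsilon^m-\bar u^m)\big|.
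\end{equation*}
The functions $f_\varepsilon$ vanish for $|y|\ge R_0+2$ and converge to zero pointwise. They are uniformly bounded, because $|\nabla\bar u|^2\le C\bar u$.

\medskip
\noindent\textbf{Step~3.} By Proposition~\ref{prop.ex} and parabolic regularity, $u$ is a classical solution to $\cR[u]=0$ in the open set $\{u>0\}\cap\Omega$, which contains $\{u\ge\bar u_\varepsilon\}\cap\Omega$. Kato's inequality thus gives
\begin{equation*}
\partial_t(u-\bar u_\varepsilon)_+\le\Delta(u^m-\bar u_\varepsilon^m)_+-\dv\big((u-\bar u_\varepsilon)_+\nabla v\big)+C\varepsilon\mathbf 1_{\{u>\varepsilon\}}+f_\varepsilon
\end{equation*}
in the sense of distributions in $\Omega$. By~\eqref{inward}, the positive parts vanish in a neighborhood of $|y|=R_0+1$, and they are integrable. Hence, for $t\in[T_1,T_2]$,
\begin{equation*}
\int_{|y|>R_0+1}(u-\bar u_\varepsilon)_+(t)\ dx\le\int_{|y|>R_0+1}u(T_1)\ dx+\int_\Omega\big(C\varepsilon\mathbf 1_{\{u>\varepsilon\}}+f_\varepsilon\big)\ dxds.
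\end{equation*}
As $\varepsilon\mathbf 1_{\{u>\varepsilon\}}\le u$, the last integral tends to zero with $\varepsilon$ by dominated convergence. Since $\bar u=0$ for $|y|>R_0+2$, we obtain~\eqref{conf} from~\eqref{init}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

Existence and boundedness are contained in Proposition~\ref{prop.ex}.

\medskip
\noindent\textbf{Step~1.} Assume for contradiction that $\delta(t)$ does not tend to zero, and fix $\eta\in(0,\delta_*)$ with $\eta<\limsup_{t\to\infty}\delta(t)$. Let $(t_n)$ be given by Lemma~\ref{lem.seq}. For large $n$, we have $\delta(t_n)<\eta$, and there is a first time $s_n>t_n$ at which $\delta(s_n)=\eta$. Lemma~\ref{lem.seq} ensures that $s_n-t_n\to\infty$.

Let $X_n$ be the curve provided by Lemma~\ref{lem.conf} on $[t_n,s_n]$. Along a subsequence, the translates of $u$ by $(s_n,X_n(s_n))$ converge to an entire solution $\rho$, and $X_n(s_n+\cdot)-X_n(s_n)$ converges locally uniformly in $(-\infty,0]$ to a curve $Y$. Since $\delta(t_n)\to0$, the bound~\eqref{conf} shows that $\rho(t)$ has mass $M$ and vanishes outside $B_{R_0+2}(Y(t))$ for all $t\le0$. By Proposition~\ref{prop.liou} and Lemma~\ref{lem.comp}, there is $x_*$ such that $d(s_n,X_n(s_n)+x_*)\to0$. This contradicts $\delta(s_n)=\eta$, and we have proved that $\delta(t)\to0$.

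\medskip
\noindent\textbf{Step~2.} For each integer $i\ge2$, choose $X(i)$ with $d(i,X(i))<\delta(i)+1/i$. We interpolate linearly and set $X:=X(2)$ in $[0,2]$. By Lemma~\ref{lem.center}, $X'(t)\to0$, and $X(t)$ is at distance $o(1)$ from points $Y_t$ such that $d(t,Y_t)\to0$. This proves the convergence of $u$ in~\eqref{conv}. Since $X'(t)\to0$, we also have
\begin{equation*}
\lim_{t\to\infty}\|u(t-\tau\sigma,X(t)+\cdot)-U\|_\infty=0\qquad\text{for each }\sigma>0.
\end{equation*}
Recalling that $\nabla V=\int_0^\infty\nabla G_\sigma*U\,d\sigma$, we deduce the uniform convergence of $\nabla v$ from~\eqref{duh} and~\eqref{heat} by dominated convergence.

\medskip
\noindent\textbf{Step~3.} Finally, let $\varphi:=\psi_t(\cdot-X(t))$ and $s\in[t,2t]$. The mass of $u(s)$ outside $B_{R_0}(X(s))$ tends to zero, and so does the oscillation of $\varphi$ on that ball. By~\eqref{pot} and~\eqref{rate2},
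\begin{equation*}
\nu_s[\varphi]=\Big(\frac{M^2}{4\pi}\,\psi_t\big(X(s)-X(t)\big)+o(1)\Big)\ln t
\end{equation*}
as $t\to\infty$, uniformly in $s$. Lemma~\ref{lem.loc} and~\eqref{rate2} give $\nu_s[\varphi]-\nu_t[\varphi]=o(\ln t)$, and $\psi_t(0)=0$. Hence $\sup_{s\in[t,2t]}|X(s)-X(t)|=o(\sqrt t)$. Summing over dyadic intervals, we conclude that $X(t)=o(\sqrt t)$.\qed

\appendix
\section{Stationary states with finite mass}

The limits constructed in Lemma~\ref{lem.seq} come with no moment bound, whereas~\textbf{(S2)} requires one. We show here that it is automatic, and we recall the classical virial identity.

\begin{lemma}\label{lem.A}
Any stationary state $\rho$ satisfies $8\pi\|\rho\|_m^m=\|\rho\|_1^2$ and $|x|\rho\in L^1(\R^2)$.
\end{lemma}

\begin{proof}
We may assume that $\rho\ne0$. As $\nabla N*\rho$ is bounded, $\rho^m\in W^{1,1}(\R^2)$. For any bounded Lipschitz vector field $\xi$, symmetrization gives
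\begin{equation}\label{A1}
\int\rho^m\dv\xi\ dx=\frac1{4\pi}\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,\rho(x)\rho(y)\ dxdy.
\end{equation}
Taking for $\xi$ the projection onto $\overline B_R(0)$ and letting $R\to\infty$ proves the identity.

We next take $\xi(x):=\min\{(|x|/R-1)_+,1\}\,x/|x|$. This is the gradient of a convex function, so that the kernel in~\eqref{A1} is non-negative. For $|x|\ge2R$ and $|y|\le R$, the kernel is at least $(|x|-|y|)/|x-y|^2\ge2/(9|x|)$. Besides, $\dv\xi$ vanishes in $B_R(0)$ and is at most $3/|x|$ elsewhere. Setting $\Gamma(R):=\int_{|x|>R}\rho/|x|\,dx$, we infer from~\eqref{A1} that
\begin{equation*}
\frac{\Gamma(2R)}{9\pi}\int_{B_R(0)}\rho\ dx\le3\,\Gamma(R)\sup_{|x|>R}\rho^{m-1}.
\end{equation*}
Being integrable and uniformly continuous, $\rho$ tends to zero at infinity. Hence $\Gamma(2R)\le\Gamma(R)/8$ for large $R$, so that $\Gamma(R)=O(R^{-3})$. Consequently,
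\begin{equation*}
\int_{R<|x|<2R}|x|\rho\ dx\le4R^2\,\Gamma(R)=O(R^{-1}),
\end{equation*}
and summation over dyadic values of $R$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AlLu1983}
{\sc H.~W. Alt and S.~Luckhaus}, {\em Quasilinear elliptic-parabolic differential equations}, Math. Z., 183 (1983), pp.~311--341.

\bibitem{BeHi1986}
{\sc M.~Bertsch and D.~Hilhorst}, {\em A density dependent diffusion equation in population dynamics: stabilization to equilibrium}, SIAM J. Math. Anal., 17 (1986), pp.~863--883.

\bibitem{BCD2011}
{\sc P.~Biler, L.~Corrias, and J.~Dolbeault}, {\em Large mass self-similar solutions of the parabolic-parabolic Keller--Segel model of chemotaxis}, J. Math. Biol., 63 (2011), pp.~1--32.

\bibitem{BGK2015}
{\sc P.~Biler, I.~Guerra, and G.~Karch}, {\em Large global-in-time solutions of the parabolic-parabolic Keller--Segel system on the plane}, Commun. Pure Appl. Anal., 14 (2015), pp.~2117--2126.

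\bibitem{Bla2024}
{\sc T.~Black}, {\em Refining H\"older regularity theory in degenerate drift-diffusion equations}, arXiv:2410.03307, 2024.

\bibitem{CaCa2006}
{\sc V.~Calvez and J.~A. Carrillo}, {\em Volume effects in the Keller--Segel model: energy estimates preventing blow-up}, J. Math. Pures Appl., 86 (2006), pp.~155--175.

\bibitem{CCV2015}
{\sc J.~A. Carrillo, D.~Castorina, and B.~Volzone}, {\em Ground states for diffusion dominated free energies with logarithmic interaction}, SIAM J. Math. Anal., 47 (2015), pp.~1--25.

\bibitem{CHVY2019}
{\sc J.~A. Carrillo, S.~Hittmeir, B.~Volzone, and Y.~Yao}, {\em Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math., 218 (2019), pp.~889--977.

\bibitem{CEM2014}
{\sc L.~Corrias, M.~Escobedo, and J.~Matos}, {\em Existence, uniqueness and asymptotic behavior of the solutions to the fully parabolic Keller--Segel system in the plane}, J. Differential Equations, 257 (2014), pp.~1840--1878.

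\bibitem{HwZh2021}
{\sc S.~Hwang and Y.~P. Zhang}, {\em Continuity results for degenerate diffusion equations with $L^p_tL^q_x$ drifts}, Nonlinear Anal., 211 (2021), Paper No.~112413.

\bibitem{IsYo2012}
{\sc S.~Ishida and T.~Yokota}, {\em Global existence of weak solutions to quasilinear degenerate Keller--Segel systems of parabolic-parabolic type}, J. Differential Equations, 252 (2012), pp.~1421--1440.

\bibitem{IsYo2020}
{\sc S.~Ishida and T.~Yokota}, {\em Boundedness in a quasilinear fully parabolic Keller--Segel system via maximal Sobolev regularity}, Discrete Contin. Dyn. Syst. Ser. S, 13 (2020), pp.~212--232.

\bibitem{JeSo1998}
{\sc R.~L. Jerrard and H.~M. Soner}, {\em Dynamics of Ginzburg--Landau vortices}, Arch. Rational Mech. Anal., 142 (1998), pp.~99--125.

\bibitem{KeSe1970}
{\sc E.~F. Keller and L.~A. Segel}, {\em Initiation of slime mold aggregation viewed as an instability}, J. Theoret. Biol., 26 (1970), pp.~399--415.

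\bibitem{KiYa2012}
{\sc I.~Kim and Y.~Yao}, {\em The Patlak--Keller--Segel model and its variations: properties of solutions via maximum principle}, SIAM J. Math. Anal., 44 (2012), pp.~568--602.

\bibitem{KiZh2018}
{\sc I.~Kim and Y.~P. Zhang}, {\em Regularity properties of degenerate diffusion equations with drifts}, SIAM J. Math. Anal., 50 (2018), pp.~4371--4406.

\bibitem{KiSt1980}
{\sc D.~Kinderlehrer and G.~Stampacchia}, {\em An introduction to variational inequalities and their applications}, Academic Press, New York, 1980.

\bibitem{Lio1984}
{\sc P.-L. Lions}, {\em The concentration-compactness principle in the calculus of variations. The locally compact case, part~1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 1 (1984), pp.~109--145.

\bibitem{MaMe2000}
{\sc Y.~Martel and F.~Merle}, {\em A Liouville theorem for the critical generalized Korteweg--de Vries equation}, J. Math. Pures Appl., 79 (2000), pp.~339--425.

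\bibitem{ZiMa2015}
{\sc J.~Zinsl and D.~Matthes}, {\em Exponential convergence to equilibrium in a coupled gradient flow system modeling chemotaxis}, Anal. PDE, 8 (2015), pp.~425--466.

\end{thebibliography}

\end{document}
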